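\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Ad}{\operatorname{Ad}}
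\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A Paley--Wiener theorem for Whittaker functions]{A Paley--Wiener theorem for the Schwartz space of Whittaker functions on a real reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Paley--Wiener theorem for the space of all rapidly decreasing smooth Whittaker functions on a real reductive group, with no assumption of $K$-finiteness. The Fourier transform is a topological isomorphism onto a space of entire families, indexed by the generic discrete series of Levi subgroups. This space is defined by uniform decay on vertical strips and by the Arthur--Campoli relations. We also characterize supports. The minimal principal series suffices for $K$-finite functions, but it does not suffice in general, already for $SL_2(\R)$.
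\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $G=KAN$ be a real reductive group, and write $g=\kappa(g)e^{H(g)}n(g)$ for the Iwasawa decomposition. Let $\chi$ be a unitary character of $N$ which is \emph{generic}, i.e.\ $d\chi$ is nonzero on each simple root space. A \emph{Whittaker function} is a function $f$ on $G$ with $f(gn)=\chi(n)^{-1}f(g)$ for $n\in N$. The group $G$ acts on such functions by left translations.

The spectral decomposition of $L^2(G/N,\chi)$ is given by the Whittaker Plancherel theorem of Harish-Chandra and Wallach \cite{HC18,Wal24}. The Paley--Wiener problem asks for the Fourier transforms of test functions. For $p$-adic groups it was solved by Delorme \cite{Del12}. For real groups, the natural space of test functions is the Schwartz space in the sense of Casselman,
\[
\cS=\{f\in C^\infty(G/N,\chi):\ e^{r|H|}\,Xf\text{ is bounded for all }r>0,\ X\in U(\fg)\}.
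\]
In this paper we determine the Fourier image of $\cS$.

Let $\cD$ be the set of pairs $(Q,\delta)$, where $Q=M_QA_QN_Q$ is a standard parabolic subgroup and $\delta$ is a discrete series representation of $M_Q$ occurring in $L^2(M_Q/M_Q\cap N,\chi)$. We write $\delta$ for the pair and $\Lambda_\delta$ for its infinitesimal character. Integrating $f\in\cS$ against the Jacquet integrals of $\delta$ gives an entire function $\cF_\delta f$ on $\fa_{Q,\C}^*$. It takes values in a Hilbert space $\cH_\delta$ on which $K$ acts (see Subsection \ref{ss:F}). Put $\cF f=(\cF_\delta f)_{\delta\in\cD}$.

Let $\cO$ be the Fr\'echet space of families of entire functions $\varphi_\delta:\fa^*_{Q,\C}\to\cH_\delta$ for which the seminorms
\[
p_n(\varphi)=\sup_{\delta\in\cD}\ \sup_{|\Re\nu|\le n}(1+|\Lambda_\delta|+|\nu|)^n\,\|\Delta_K^n\varphi_\delta(\nu)\|,\qquad n\ge0,
\]
are finite. Here $\Delta_K$ is one plus the nonnegative Laplacian of $K$. An \emph{Arthur--Campoli relation} is a functional on $\cO$ of the form
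\begin{equation}\label{eq:AC}
\varphi\longmapsto\sum_{i=1}^m\big((\partial_i\varphi_{\delta_i})(\nu_i),v_i\big)
\end{equation}
that vanishes on $\cF(C_c^\infty(G/N,\chi))$. Here the $\partial_i$ are differential operators with constant coefficients and the $v_i\in\cH_{\delta_i}$ are $K$-finite. In other words, it is a linear relation among finitely many Taylor coefficients of Jacquet integrals. Let $\PW\subset\cO$ be the closed subspace on which all these relations vanish.

The main result of the paper is the following.

\begin{thm}\label{thm:main}
The Fourier transform $\cF:\cS\to\PW$ is an isomorphism of Fr\'echet spaces.
\end{thm}

Supports can be read off from the minimal parabolic subgroup $P=MAN$. Write $\cF_Pf=(\cF_\delta f)_{\delta\in\widehat M}$. Let $\fa^*_+$ be the closed dominant chamber and $\Gamma\subset\fa$ its dual cone, which is spanned by the positive coroots. For a compact convex set $\mathsf C\subset\fa$ put $h_{\mathsf C}(\eta)=\max_{x\in \mathsf C}\eta(x)$.

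\begin{thm}\label{thm:supp}
A function $f\in\cS$ is supported in $K\exp(\mathsf C-\Gamma)N$ if and only if
\[
\sup_{\Re\nu\in\fa^*_+}e^{-h_{\mathsf C}(\Re\nu)}\|\cF_\delta f(\nu)\|<\infty\quad\text{for every }\delta\in\widehat M.
\]
\end{thm}

For $K$-finite functions the other series can be eliminated.

\begin{cor}\label{cor:Kfin}
The transform $\cF_P$ is a bijection from the $K$-finite functions in $\cS$ onto the $K$-finite entire families $(\varphi_\delta)_{\delta\in\widehat M}$ that decrease rapidly on vertical strips and satisfy the Arthur--Campoli relations involving only $\widehat M$.
\end{cor}

\subsection{Example of $G=SL_2(\R)$ and idea of proof}

\subsubsection{Example of $G=SL_2(\R)$}
We show that Corollary \ref{cor:Kfin} fails without $K$-finiteness. Let $\alpha$ be the positive root and put $y=e^{-\alpha(H)}$. For a suitable normalization of $\chi$, the generic discrete series of weight $j\ge2$ contains a unit vector $\psi_j\in L^2(G/N,\chi)$, of minimal $K$-type, whose restriction to $A$ is
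\[
c_j\,y^{j/2}e^{-y},\qquad c_j^{-2}=2^{1-j}(j-2)!.
\]
Let $\beta(y)$ be a smooth function which is $0$ for $y\le1$ and $1$ for $y\ge2$. Then $f_j=\beta\psi_j$ lies in $\cS$, and $\|f_j\|_{L^2}\to1$ as $j\to\infty$.

Fix $n$. The seminorm $p_n\circ\cF_P$ is bounded by a finite sum $q$ of the weighted Sobolev norms \eqref{eq:norms}. For large $j$, the function $\psi_j$ lies in the completion of $\cS$ for $q$. Its transform vanishes on the strip $|\Re\nu|\le n$, because its Casimir eigenvalue does not occur there. Hence
\[
p_n(\cF_Pf_j)\le q(f_j-\psi_j)\le C^jc_j\longrightarrow0.
\]
So the continuous injective map $\cF_P$ is not a topological embedding. By the open mapping theorem its image is not closed, and therefore it is not cut out by relations \eqref{eq:AC}. Thus the decay in $\delta$ required in Theorem \ref{thm:main} is an additional condition.

\subsubsection{Idea of proof of Theorem \ref{thm:main}}
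First, we show that $\cF$ has closed range. The exponential weights that define $\cS$ are governed by matrix coefficients $\xi$ of finite dimensional representations. We therefore apply the Plancherel theorem to $\xi f$. The continuous spectrum of $\xi f$ is estimated by induction on Levi subgroups. For the discrete spectrum, we show that Whittaker functions of the discrete series decay at a uniform exponential rate. This gains a little weight at the cost of some derivatives, and an interpolation inequality absorbs the resulting term. This part uses no estimate for intertwining operators, which is why it is uniform in $\delta$ and in the $K$-type.

Second, we show that the range is dense. Here we may take $\varphi\in\PW$ to be $K$-finite. By deforming $\chi$ to the trivial character we construct a left inverse $T$ of $\cF$, given by a contour integral. A priori $T\varphi$ grows like $\exp(Cy)$, where $y=\sum e^{-\alpha(H)}$ is a sum over the simple roots. We prove that an identity between contour integrals which holds on the range of $\cF$ holds on all of $\PW$. It follows that $T\varphi$ is square integrable. After multiplying $\varphi$ by a Gaussian, $T\varphi$ becomes an analytic vector, so it decays like $\exp(-cy)$ in the $L^2$ sense. The two estimates together place it in $\cS$.

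\subsection{Related works and future directions}

Relations of the form \eqref{eq:AC} come from the Paley--Wiener theorem of Campoli and Arthur for $K$-finite functions on $G$ \cite{Art83}. Delorme \cite{Del05} removed the $K$-finiteness there, and van den Ban and Schlichtkrull \cite{BS06} treated $K$-finite functions on symmetric spaces.

The closest earlier work is that of van den Ban. In the lectures \cite{Ban18} he announced an inversion formula for $K$-finite Whittaker functions, which is in essence Proposition \ref{prop:inv} below. He also formulated a Paley--Wiener theorem for $K$-finite functions supported in a cone, in terms of Arthur--Campoli relations. A theorem of this form follows, in every rank, from Corollary \ref{cor:Kfin} and Theorem \ref{thm:supp}. His papers \cite{Ban23,Ban25} establish the continuity of the Fourier and wave packet transforms on the Harish-Chandra Schwartz space, for fixed $K$-types. We know of no earlier description of $\cF(\cS)$.

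Several techniques are borrowed. Proposition \ref{prop:radon} follows the method of Casselman, Hecht and Mili\v ci\'c \cite{CHM}. The series in Section \ref{s:inv} goes back to \cite{GW,Has}. Proving an inversion formula by a support argument goes back to \cite{Ros}. Section \ref{s:res} is a simple form of the residue calculus of \cite{Art83,BS06}. The use of finite dimensional representations in Lemma \ref{lem:tensor} is in the spirit of \cite{VW,Ban23}. Uniform estimates like Lemma \ref{lem:disc} were obtained for matrix coefficients in \cite{TV}.

We do not describe the image of $C_c^\infty(G/N,\chi)$, since the growth of $\cF_Pf$ in Theorem \ref{thm:supp} sees the support only modulo $\Gamma$. It would also be interesting to have a version of Theorem \ref{thm:main} for the $L^p$-Schwartz spaces.

\subsection{Organization}
In Section \ref{s:def} we define the transforms and recall the Plancherel theorem. In Section \ref{s:inv} we prove the inversion formula and Theorem \ref{thm:supp}. Section \ref{s:res} deals with contour integrals. In Section \ref{s:PW} we state the two main propositions, deduce Theorem \ref{thm:main} and Corollary \ref{cor:Kfin}, and prove two uniform estimates. The main propositions are proved in Section \ref{s:proof}.

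\section{Definitions and the Bruhat decomposition}\label{s:def}

\subsection{Some set-up}

Throughout, $G$ is a real reductive group of inner type in the sense of \cite{RRG}. Thus $G$ is a finite cover of an open subgroup of the real points of a reductive algebraic group, and $\Ad(G)\subset\operatorname{Int}(\fg_\C)$. This class is stable under passage to Levi subgroups.

Fix a nondegenerate invariant form $\langle\,,\rangle$ on $\fg$ which is negative definite on $\fk$ and positive definite on $\fk^\perp$. Let $\{X_i\}$ be a basis adapted to $\fk\oplus\fk^\perp$ and orthonormal for the associated inner product. Let $\Pi$ be the set of simple roots of $\fa$ in $\fn$. Let $\fh=\mathfrak t\oplus\fa$ be a Cartan subalgebra with $\mathfrak t\subset\fm$. Its complex Weyl group $W$ acts by isometries on $\fh_\R=i\mathfrak t\oplus\fa$.

We identify the center $Z(\fg)$ of $U(\fg)$ with $\C[\fh_\C^*]^W$. Let $\Omega\in Z(\fg)$ correspond to $\omega(\Lambda)=\langle\Lambda,\Lambda\rangle$, and put $\Delta=1-\sum X_i^2$. Then $\Delta=2\Delta_K-\Omega$ up to an additive constant. A parametrix for a high power of $\Delta$ shows that every $X\in U(\fg)$ can be written, as a distribution on $G$, in the form
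\begin{equation}\label{eq:param}
X=e_1*\Delta^j+e_2,\qquad e_1,e_2\in C_c(G).
\end{equation}

For a smooth Whittaker function $f$ and a positive root $\alpha$ we have
\begin{equation}\label{eq:whit}
(Xf)(a)=a^{-\alpha}d\chi(X)f(a),\qquad X\in\fg_\alpha,\ a\in A.
\end{equation}
This is zero unless $\alpha\in\Pi$. Applying it to the $K$-translates of $f$ gives
\begin{equation}\label{eq:decay}
e^{-2\alpha(H)}|f|^2\le C\sum_i|X_if|^2,\qquad\alpha\in\Pi.
\end{equation}
For $\lambda\in\fa^*$ and $n\ge0$ put
\begin{equation}\label{eq:norms}
\|f\|_{\lambda,n}^2=\sum_{j\le n}\ \sum_{i_1,\dots,i_j}\big\|e^{\lambda(H)}X_{i_1}\cdots X_{i_j}f\big\|^2,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm for the measure $a^{2\rho}\,dk\,da$ on $G/N$.

By \eqref{eq:whit}, restriction identifies $\cS$ with the space of smooth functions on $K\times\fa$ whose derivatives decay faster than every exponential. This is the Schwartz space of the Nash manifold $K\times A$ \cite{AG08}. By the Sobolev lemma, the norms \eqref{eq:norms} define $\cS$ and its topology. The subspace $C_c^\infty(G/N,\chi)$ is dense. All derivatives $X_{i_1}\cdots X_{i_j}H$ with $j\ge1$ are bounded. So by \eqref{eq:param}, a smooth Whittaker function $f$ lies in $\cS$ as soon as $\|\Delta^jf\|_{\lambda,0}<\infty$ for all $j$ and $\lambda$.

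\subsection{The Bruhat decomposition}

Let $Q$ be a standard parabolic subgroup. Put $L=M_QA_Q$ and $K_Q=K\cap L$, and let $\bar Q=L\bar N_Q$ be the opposite parabolic subgroup. Let $\cS_L$ be the Schwartz space of $(L/L\cap N,\chi)$. For $f\in\cS$ define the Radon transform
\[
r_Qf(ma)=a^{-\rho_Q}\int_{\bar N_Q}f(ma\bar n)\,d\bar n=a^{\rho_Q}\int_{\bar N_Q}f(\bar nma)\,d\bar n .
\]
The integral converges absolutely, since $e^{-2\rho(H)}$ is integrable on $\bar N_Q$. When we regard $\cS$ as an $L$-module, we twist left translation by $a^{\rho_Q}$. Then $r_Q$ is $L$-equivariant.

\begin{prop}\label{prop:radon}
The map $r_Q$ is a continuous surjection $\cS\to\cS_L$ with kernel $\bar\fn_Q\cS$. Hence every continuous linear map on $\cS$ that vanishes on $\bar\fn_Q\cS$ factors continuously through $r_Q$.
\end{prop}

\begin{proof}
The group $\bar Q$ has finitely many orbits on $G/N$. The open one is $\bar N_Q\times L/(L\cap N)$. Let $\cS^0\subset\cS$ consist of the functions that vanish to infinite order off this orbit. By \cite{AG08} it is the Schwartz space of the orbit, i.e.\ the space of Schwartz functions on $\bar N_Q$ with values in $\cS_L$. So $r_Q$ maps $\cS^0$ onto $\cS_L$, with kernel $\bar\fn_Q\cS^0$. Since $r_Q$ kills $\bar\fn_Q\cS$, it suffices to prove
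\[
\cS=\cS^0+\bar\fn_Q\cS.
\]
The topological assertions then follow from the closed graph and open mapping theorems.

Filter $\cS/\cS^0$ by adding the other orbits $O$ one at a time. By Borel's lemma, the subquotient attached to $O$ is complete for the filtration by the order of vanishing along $O$. Its graded pieces are the spaces of Schwartz sections over $O$ of the symmetric powers of the conormal bundle, twisted by $\chi$ (see \cite{CHM} and \cite[Appendix B]{AG13}). By successive approximation it is enough to show that $\bar\fn_QE=E$ for each graded piece $E$.

The stabilizer of $o=gN\in O$ in $\bar\fn_Q$ is $\bar\fn_Q\cap\Ad(g)\fn$. An element $Y$ of it acts nilpotently on $T_o(G/N)$. So it acts on the fiber of our bundle by the scalar $d\chi(\Ad(g)^{-1}Y)$ plus a nilpotent operator.

This scalar is a nonzero linear form in $Y$. To see this, use $\bar Q$-equivariance to assume that $g$ represents an element $w\ne1$ of the Weyl group of $\fa$, such that $w^{-1}$ keeps the positive roots of $L$ positive. There is $\alpha\in\Pi$ with $w\alpha<0$, and $w\alpha$ cannot be a root of $L$. Thus $\Ad(g)\fg_\alpha\subset\bar\fn_Q$, and $d\chi$ is nonzero on $\fg_\alpha$.

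Let $Y(o)=\sum y_i(o)Y_i$ be the element of the stabilizer that represents the imaginary part of this linear form, for a fixed inner product and basis $\{Y_i\}$ of $\bar\fn_Q$. The $y_i$ are Nash functions. Consider the operator
\[
s\longmapsto\sum Y_i(y_is)=\sum y_i\,Y_is+\Big(\sum Y_iy_i\Big)s
\]
on $E$. The vector field $\sum y_iY_i$ is zero on $O$. Taking its divergence shows that $\sum Y_iy_i$ is, up to sign, the trace of $Y(o)$ on $T_oO$, which is zero. So the operator is the fiberwise action of $Y(o)$. This is a Nash automorphism of the bundle, hence it is bijective on $E$.
\end{proof}

\subsection{The Fourier transform and the Plancherel theorem}\label{ss:F}

The discrete part of $L^2(M_Q/M_Q\cap N,\chi)$ is a sum of discrete series representations with finite multiplicities \cite{RRG,Wal24}. Let $D_\delta$ be its $\delta$-isotypic component and $\pr_\delta$ the orthogonal projection onto it. Let $\cH_\delta\subset L^2(K,D_\delta)$ be the representation of $K$ induced from the $K_Q$-module $D_\delta$. For $f\in\cS$ define
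\[
\cF_\delta f(\nu)(k)=\pr_\delta\int_{A_Q}a^{\nu}\,r_Q(k^{-1}f)(\,\cdot\,a)\,da,\qquad \nu\in\fa^*_{Q,\C},\ k\in K.
\]
For $\Re\nu$ sufficiently dominant, unfolding shows that the coefficients of $\cF_\delta f(\nu)$ are the pairings of $f$ with the Jacquet integrals of $\delta$. By analytic continuation this holds for all $\nu$.

The parameter $\Lambda_\delta$ is real, and we regard it as an element of $\fh_\R^*$ orthogonal to $\fa_Q^*$. Apply the Casimir operator of $M_Q$ and derivatives along $A_Q$ to $r_Q(k^{-1}f)$. We find that for each $n$ there is a continuous seminorm $q$ on $\cS_L$ such that
\begin{equation}\label{eq:forward}
(1+|\Lambda_\delta|+|\nu|)^n\|\cF_\delta f(\nu)\|\le\sup_{k\in K}q\big(r_Q(k^{-1}f)\big)
\end{equation}
for $|\Re\nu|\le n$ and all $\delta$ attached to $Q$. So $\cF:\cS\to\cO$ is continuous. By density of $C_c^\infty(G/N,\chi)$, its image lies in $\PW$.

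The map $f\mapsto\cF_\delta f(\nu)$ is $G$-equivariant for the normalized induced representation $\pi_{\delta,\nu}=\operatorname{Ind}_{\bar Q}^G(D_\delta\otimes\nu)$ on $\cH_\delta$. In particular
\[
\cF_\delta(zf)(\nu)=z(\Lambda_\delta+\nu)\,\cF_\delta f(\nu),\qquad z\in Z(\fg).
\]
We let any $W$-invariant function on $\fh_\C^*$ act on families by the same rule. Since $\delta$ is unitary, $\|\pi_{\delta,\nu}(g)\|$ is bounded independently of $\delta$ when $g$ and $\Re\nu$ stay bounded. So \eqref{eq:param} gives the following.

\begin{lemma}\label{lem:Ug}
Each $X\in U(\fg)$ acts on $\cS$ continuously for the seminorms $p_n\circ\cF$. These seminorms are $K$-invariant.\qed
\end{lemma}

We use the Plancherel theorem in the following form.

\begin{thm}[\cite{Wal24}; see also \cite{HC18,Wal24b}]\label{thm:Pl}
For $f,h\in C_c^\infty(G/N,\chi)$ we have $(f,h)=(\cF f,\cF h)_{\Pl}$, where
\[
(\varphi,\varphi')_{\Pl}=\sum_{\delta\in\cD}\int_{i\fa_Q^*}\big(\varphi_\delta(\nu),\varphi'_\delta(\nu)\big)\,\sfm_\delta(\nu)\,d\nu .
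\]
Here $\sfm_\delta$ is Harish-Chandra's $\mu$-function of $\delta$, multiplied by a positive constant depending only on $Q$.
\end{thm}

Usually $Q$ runs through representatives of the association classes. Averaging over all choices of representatives gives the form above. We also need the following standard facts \cite{HC76,RRG}.
\begin{enumerate}
\item[(P1)] The pairings of the $\Lambda_\delta$ with the coroots of $M_Q$ are rational numbers with bounded denominators. The sum $\sum_\delta(1+|\Lambda_\delta|)^{-n}$ converges for large $n$. Each $K$-type has finite multiplicity in $\bigoplus_\delta\cH_\delta$.
\item[(P2)] On $i\fa_Q^*$ we have $0\le \sfm_\delta(\nu)\le C(1+|\Lambda_\delta|+|\nu|)^n$, with $C$ and $n$ independent of $\delta$, and $\sfm_\delta>0$ almost everywhere. For $Q=G$ it is a constant.
\item[(P3)] The function $\sfm_\delta$ is a product of meromorphic functions of the variables $\langle\nu,\alpha\rangle$, where $\alpha$ runs over the roots of $\fa_Q$ in $\fn_Q$. Each factor is regular on $i\R$. In any vertical strip it has finitely many poles and polynomial growth at infinity.
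\end{enumerate}
Thus $(\,,)_{\Pl}$ is a continuous, positive definite inner product on $\cO$, and Theorem \ref{thm:Pl} extends to $f,h\in\cS$.

\section{An inversion formula}\label{s:inv}

In this section and the next we fix a finite set $\vartheta$ of $K$-types. A subscript $\vartheta$ denotes the sum of the corresponding isotypic components. Let $V=L^2(K)_\vartheta$, and let $\tau$ be the action of $K$ on $V$ by right translations. We identify a Whittaker function $f$ of type $\vartheta$ with the function
\[
u:\fa\to V,\qquad u(x)(k)=e^{\rho(x)}f(ke^x).
\]
This preserves $L^2$ norms. For $\varphi\in\cO_\vartheta$ define $\varphi_P(\nu)\in V$ by $\varphi_P(\nu)(k)=\sum_{\delta\in\widehat M}\varphi_\delta(\nu)(k)(1)$. We write $\hat\psi(\nu)=\int_\fa e^{\nu(x)}\psi(x)\,dx$ for the Laplace transform. Below, $\mu$ runs over $\mathbb Z_{\ge0}\Pi$, and $\hgt\mu$ is its height.

\subsection{Deformation of the character}

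For $t\in\C$ let $\chi_t$ be the character of $N$ with differential $t\,d\chi$. On Whittaker functions for $\chi_t$, the element $\Omega$ acts on $u$ by
\[
\Omega_t=\sum_i\partial_{x_i}^2+D+\sum_{\alpha\in\Pi}\big(te^{-\alpha(x)}A_\alpha+t^2e^{-2\alpha(x)}B_\alpha\big).
\]
Here $A_\alpha,B_\alpha\in\End V$, and $D$ is the Casimir operator of $M$ in $\tau$ plus a real constant. This follows from \eqref{eq:whit}, after writing each negative root vector in $\Omega$ as the sum of an element of $\fk$ and a positive root vector. The operator $D$ is Hermitian, and $(\omega\varphi)_P=(\langle\nu,\nu\rangle+D)\varphi_P$.

The function $x\mapsto e^{-\rho(x)}\int_{\bar N}f(\,\cdot\,e^x\bar n)\,d\bar n$ is given by
\[
\cR_tu(x)=\int_{\bar N}e^{-\rho(H(\bar n))}\,\chi_t\big(e^{-x}n(\bar n)e^{x}\big)^{-1}\,\tau(\kappa(\bar n))\,u(x+H(\bar n))\,d\bar n .
\]
Thus $(\cF f)_P=\widehat{\cR_1u}$ for $f\in\cS_\vartheta$. Recall that $H:\bar N\to\fa$ is proper and takes values in $\Gamma$.

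Let $\cE$ be the space of smooth $V$-valued functions supported in $\mathsf C-\Gamma$ for some compact $\mathsf C$. The sets $(x+\Gamma)\cap(\mathsf C-\Gamma)$ are compact. So $\cR_t$ acts on $\cE$ for every $t\in\C$, and so does convolution with any distribution supported in $-\Gamma$. Integration over $\bar N$ is $G$-equivariant, which gives $\cR_t\Omega_t=\Omega_0\cR_t$. Expanding $\chi_t$ gives an everywhere convergent series
\[
\cR_tu=\sum_\mu t^{\hgt\mu}e^{-\mu}\,(b_\mu*u),
\]
where the $b_\mu$ are $\End V$-valued measures supported in $-\Gamma$. The Laplace transform of $b_0$ is Harish-Chandra's function
\[
c(\nu)=\int_{\bar N}e^{-(\nu+\rho)(H(\bar n))}\tau(\kappa(\bar n))\,d\bar n .
\]
It commutes with $D$. We use the following known consequence of the product formula for $c$ and of the expression of its rank one factors by Gamma functions (see \cite{Coh}, \cite[Chapter 10]{RRG} and \cite[\S16]{Ban92}).
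\begin{enumerate}
\item[(C)] For each $\eta\in\fa^*$ there is a product $q$ of functions $\langle\nu,\alpha\rangle-z$, with $\alpha$ a root and $z\in\C$, such that $q(\nu)c(\nu)^{-1}$ is holomorphic and of polynomial growth for $\Re\nu\in\eta+\fa_+^*$.
\end{enumerate}

\subsection{The inverse transform}

We solve $\Omega_t\Phi_t=\Phi_t\cdot(\langle\nu,\nu\rangle+D)$ by an $\End V$-valued series
\[
\Phi_t(\nu,x)=e^{-\nu(x)}\sum_\mu t^{\hgt\mu}e^{-\mu(x)}\gamma_\mu(\nu),\qquad\gamma_0=1.
\]
The coefficients are determined by
\begin{equation}\label{eq:rec}
\big(2\langle\nu,\mu\rangle+|\mu|^2+\ad D\big)\gamma_\mu=-\sum_{\alpha\in\Pi}\big(A_\alpha\gamma_{\mu-\alpha}+B_\alpha\gamma_{\mu-2\alpha}\big).
\end{equation}

\begin{lemma}\label{lem:series}
\begin{enumerate}
\item[(i)] There are $\eta_0\in\fa^*$ and $C_0>0$ such that $\sum_{\hgt\mu=j}\|\gamma_\mu(\nu)\|\le C_0^{j+1}/j!$ for $\Re\nu\in\eta_0+\fa_+^*$.
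\item[(ii)] For each $\eta\in\fa^*$ there is a product $q$ of functions $\langle\nu,\mu\rangle-z$, $\mu\neq0$, such that the $q\gamma_\mu$ are holomorphic for $\Re\nu\in\eta+\fa^*_+$ and satisfy $\sum_{\hgt\mu=j}\|q\gamma_\mu\|\le(1+|\nu|)^nC^{j+1}/j!$ there, for some $n$ and $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\hgt\mu$. For $\Re\nu\in\eta+\fa_+^*$ we have $\Re\langle\nu,\mu\rangle\ge\langle\eta,\mu\rangle$, and $\ad D$ is Hermitian. So the operator on the left of \eqref{eq:rec} has an inverse of norm $O(j^{-2})$ for all $j\ge j_0$, where $j_0$ depends on $\eta$. If $\eta$ is sufficiently dominant, we can take $j_0=1$.

Let $q$ be the product of the determinants of these operators over $0<\hgt\mu<j_0$. Then $q\gamma_\mu$ is a polynomial for $\hgt\mu<j_0$. For $j\ge j_0$, the sums $g_j=\sum_{\hgt\mu=j}\|q\gamma_\mu\|$ satisfy $g_j\le Cj^{-2}(g_{j-1}+g_{j-2})$. Both estimates follow by induction.
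\end{proof}

Take $\eta_0$ so dominant that (i) holds, and $c^{-1}$ is holomorphic of polynomial growth, on a slightly larger translate of the chamber. For $\varphi\in\cO_\vartheta$ define
\[
T\varphi(x)=\int_{\eta+i\fa^*}\Phi_1(\nu,x)\,c(\nu)^{-1}\varphi_P(\nu)\,d\nu,\qquad\eta\in\eta_0+\fa_+^*,
\]
with $d\nu$ normalized for Laplace inversion. This does not depend on $\eta$. The map $T:\cO_\vartheta\to C^\infty(\fa,V)$ is continuous, and $\Omega_1T\varphi=T(\omega\varphi)$. Put $y(x)=\sum_{\alpha\in\Pi}e^{-\alpha(x)}$. Then
\begin{equation}\label{eq:Tbound}
|T\varphi(x)|\le C_{\eta,\varphi}\,e^{-\eta(x)}\exp(C_0\,y(x)),\qquad\eta\in\eta_0+\fa^*_+.
\end{equation}
It will be important that $C_0$ does not depend on $\eta$.

By the Euclidean Paley--Wiener theorem, $\gamma_\mu c^{-1}$ is the Laplace transform of a distribution $a_\mu$ supported in $-\Gamma$. Put
\[
S_t\psi=\sum_\mu t^{\hgt\mu}e^{-\mu}\,(a_\mu*\psi).
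\]
If $\varphi_P=\hat\psi$, then $T\varphi=S_1\psi$. The series also converges for $\psi\in\cE$ and all $t\in\C$, since near a given point we may replace $\psi$ by a compactly supported function. For the same reason $\Omega_tS_t=S_t\Omega_0$ on $\cE$.

\begin{prop}\label{prop:inv}
We have $T\cF f=f$ for all $f\in\cS_\vartheta$.
\end{prop}

\begin{proof}
By continuity we may assume that $u$ has compact support. So it suffices to show that $S_t\cR_t=1$ on $\cE$. The function $t\mapsto S_t\cR_tu$ is entire. The coefficient of $t^j$ is an operator
\[
E_j=\sum_{\hgt\mu=j}e^{-\mu}\,(s_\mu*\,\cdot\,),\qquad s_\mu=\sum_{\mu'+\mu''=\mu}(e^{\mu''}a_{\mu'})*b_{\mu''},
\]
and each $s_\mu$ is supported in $-\Gamma$. We have $E_0=1$, because $\hat a_0\hat b_0=c^{-1}c$.

Suppose that $j>0$ is minimal with $E_j\ne0$. Since $S_t\cR_t$ commutes with $\Omega_t$, the operator $E_j$ commutes with $\Omega_0$. Conjugation by translations fixes $\Omega_0$ and multiplies the summands of $E_j$ by distinct characters. So each summand commutes with $\Omega_0$. This means that
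\[
2\partial_\mu s_\mu=(|\mu|^2+\ad D)\,s_\mu,
\]
where $\partial_\mu$ is the derivative along the vector dual to $\mu$. The support of a solution of this equation is a union of lines in that direction. But $-\Gamma$ contains no line. Hence $s_\mu=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
Suppose $f$ is supported in $K\exp(\mathsf C-\Gamma)N$. The functions $r_P(k^{-1}f)$, $k\in K$, are bounded in $\cS_{MA}$. They are supported in $M\exp(\mathsf C-\Gamma)$, because $H(\bar N)\subset\Gamma$. This gives the estimate.

For the converse we may replace $f$ by its $K$-isotypic components. The estimate and the Euclidean Paley--Wiener theorem show that $\psi=\cR_1u$ is supported in
\[
\{x:\eta(x)\le h_{\mathsf C}(\eta)\text{ for all }\eta\in\fa_+^*\}=\mathsf C-\Gamma.
\]
Then so is $u=S_1\psi$.
\end{proof}

\section{Contour integrals and the Arthur--Campoli relations}\label{s:res}

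Let $I\subset\cO_\vartheta$ be the closure of $\cF(C_c^\infty(G/N,\chi)_\vartheta)$. By (P1), only finitely many $\delta$ contribute to $\cO_\vartheta$, and each $\cH_{\delta,\vartheta}$ is finite dimensional. In this section we show that contour integrals do not distinguish $I$ from $\PW_\vartheta$.

\subsection{Multipliers}

\begin{lemma}\label{lem:mult}
The spaces $I$ and $\PW_\vartheta$ are stable under $Z(\fg)$ and under multiplication by $e^{s\omega}$, $s>0$.
\end{lemma}

\begin{proof}
Clearly $I$ is stable under $Z(\fg)$. Let $u\in C_c^\infty(\fa,V)$. Solve the wave equation $\partial_\sigma^2u_\sigma=\Omega_1u_\sigma$ with initial value $u$ and initial velocity zero. By finite propagation speed, $u_\sigma$ has compact support. So $\cF u_\sigma=\cosh(\sigma\sqrt\omega)\,\cF u$ lies in $I$. The real part of $\sqrt\omega$ is bounded on vertical strips. Hence the integral
\[
e^{s\omega}\cF u=(4\pi s)^{-1/2}\int_\R e^{-\sigma^2/4s}\cosh(\sigma\sqrt\omega)\,\cF u\,d\sigma
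\]
converges in $\cO_\vartheta$, which proves the assertion for $I$. By the Leibniz rule, composing a relation on $\cO_\vartheta$ with one of these multipliers then gives another relation. The assertion for $\PW_\vartheta$ follows.
\end{proof}

\subsection{Residual functionals}

A \emph{flat} is an affine subspace $X=\lambda+E_\C$ of $\fh_\C^*$, where $E\subset\fh_\R^*$ is a real subspace. A \emph{wall function} on $X$ is a nonconstant affine function whose linear part is real on $E$. A \emph{tube} is a set $\lambda+B+iE$ with $B\subset E$ bounded and open.

A meromorphic function $r$ on $X$ is \emph{tame} if, on each tube, it becomes holomorphic and of polynomial growth after multiplication by a product of wall functions. Sums, products and derivatives of tame functions are tame. A contour $\mathsf c=\lambda'+iE$, $\lambda'\in X$, is \emph{admissible} for $r$ if $r$ is holomorphic and of polynomial growth on a tube around $\mathsf c$. A generic contour is admissible.

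We regard $\varphi_\delta$ as a function on the flat $X_\delta=\Lambda_\delta+\fa^*_{Q,\C}$. A \emph{residual functional of dimension at most $d$} on $\cO_\vartheta$ is a finite sum of functionals
\begin{equation}\label{eq:res}
\varphi\longmapsto\int_{\mathsf c}r(\nu)\,\big(\partial\varphi_\delta(\nu),v\big)\,d\nu .
\end{equation}
Here $r$ is tame on a flat $X\subset X_\delta$ of dimension at most $d$, the contour $\mathsf c\subset X$ is admissible, $\partial$ is a differential operator on $X_\delta$ with constant coefficients, and $v\in\cH_{\delta,\vartheta}$. Such functionals are continuous.

\begin{lemma}\label{lem:shift}
Replacing $\mathsf c$ by another admissible contour changes \eqref{eq:res} by a residual functional of dimension less than $\dim X$.
\end{lemma}

\begin{proof}
Choose a convex tube containing both contours, and a product of wall functions for $r$ on it. The real parts of its zeros lie in finitely many real hyperplanes. After moving the contours slightly, we can join them by a segment that crosses these hyperplanes one at a time.

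Near a crossing, choose affine coordinates $(z,\nu')$ with real linear part in which the hyperplane is $\Re z=0$. Then $r=r_1\prod_j(z-z_j)^{-n_j}$, where $z_j\in i\R$ and $r_1$ is holomorphic of polynomial growth on a small tube. By the residue theorem in $z$, the jump of the integral is a sum of integrals over the flats $z=z_j$. The integrands are Laurent coefficients of $r$ multiplied by derivatives of $\varphi_\delta$. By Cauchy's estimates these coefficients are tame, and the new contours are admissible for them.
\end{proof}

\begin{prop}\label{prop:local}
A residual functional $\ell$ that vanishes on $I$ vanishes on $\PW_\vartheta$.
\end{prop}

\begin{proof}
We use induction on the dimension $d$. If $d=0$, then $\ell$ is itself an Arthur--Campoli relation.

\emph{Step 1. A normal form.}
Integrating by parts, we may assume that in each term of dimension $d$, the operator $\partial$ involves only directions orthogonal to the flat. Choose one flat $X$ in each $W$-orbit of $d$-dimensional flats that occurs, and use $W$ to write the corresponding terms as integrals over $X$. By Lemma \ref{lem:shift} we may move them to a common generic contour $\mathsf c_X$, at the cost of terms of lower dimension. For the same reason we may average the integrand over the group $W_X=\{w\in W:wX=X\}$. We obtain
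\begin{equation}\label{eq:normal}
\ell(\varphi)=\sum_X\int_{\mathsf c_X}R_X(\varphi)(\nu)\,d\nu+\ell'(\varphi),
\end{equation}
where $\ell'$ has dimension less than $d$. The function $R_X(\varphi)$ is $W_X$-invariant. It is a finite sum of terms $r(\nu)(\partial\varphi_\delta(w\nu),v)$, with $r$ tame and $\partial$ orthogonal to $wX$.

\emph{Step 2. A multiplier that isolates $X$.}
Fix $X$. Let $J_X$ be its ideal and $\pi:\fh_\C^*\to X$ the orthogonal projection. Let $n$ exceed the orders of all the operators in \eqref{eq:normal}. Let $J$ be the intersection of the ideals $J_Y^n$, where $Y\ne X$ runs over the $W$-translates of the flats in \eqref{eq:normal}, including those in $\ell'$.

No such $Y$ contains $X$, so there is $p\in J$ with $p|_X\ne0$. The polynomial $(p\circ\pi)^n-(p\circ\pi-p)^n$ is a multiple of $p$, and it is congruent to $(p\circ\pi)^n$ modulo $J_X^n$. Let $p_1$ be the product of its $W_X$-translates. Then $p_1\in J$ is $W_X$-invariant, and $p_1\equiv p_0\circ\pi$ modulo $J_X^n$, where $p_0$ is a nonzero $W_X$-invariant polynomial on $X$.

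For a $W_X$-invariant polynomial $g$ on $X$, put
\[
z_g=\sum_{w\in W/W_X}w\big(p_1\cdot(g\circ\pi)\big)\in Z(\fg).
\]
Then $z_g\equiv(gp_0)\circ\pi$ modulo $J_X^n$, and $z_g$ vanishes to order $n$ on every flat of \eqref{eq:normal} that is not conjugate to $X$. Therefore
\[
\ell(z_g\varphi)=\int_{\mathsf c_X}g\,p_0\,R_X(\varphi)\,d\nu .
\]

\emph{Step 3. The function $R_X(\varphi)$ vanishes for $\varphi\in I$.}
Put $R=R_X(e^{s\omega}\varphi)$ with $s>0$. By Lemma \ref{lem:mult} and Step 2, $\int_{\mathsf c_X}gp_0R\,d\nu=0$ for all invariant $g$.

Let $\mathsf c_0$ be the contour through a fixed point of $W_X$ in $X$. Let $q\ne0$ be an invariant polynomial that clears the poles of the tame coefficients on a convex tube containing $\mathsf c_X$ and $\mathsf c_0$. Then $qp_0R$ is holomorphic there, with Gaussian decay. So $\int_{\mathsf c_0}g\,qp_0R\,d\nu=0$ for all invariant $g$. By averaging over $W_X$, this holds for all polynomials $g$. A function with Gaussian decay and vanishing moments is zero. Hence $R=0$, and letting $s\to0$ gives $R_X(\varphi)=0$.

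\emph{Step 4. Conclusion.}
By Step 3, for generic $\nu\in X$ the functional $\varphi\mapsto R_X(\varphi)(\nu)$ is an Arthur--Campoli relation. So $\ell=\ell'$ on $\PW_\vartheta$, which contains $I$. The induction hypothesis applies to $\ell'$.
\end{proof}

\begin{cor}\label{cor:L2}
Let $\varphi\in\PW_\vartheta$. Then $T\varphi$ is square integrable and $\|T\varphi\|\le\|\varphi\|_{\Pl}$. If $T\varphi=0$, then $\varphi=0$.
\end{cor}

\begin{proof}
For $\varphi'\in\cO_\vartheta$, the functional $(\,\cdot\,,\varphi')_{\Pl}$ is residual. This follows from (P3), since $\nu\mapsto(v,\varphi'_\delta(-\bar\nu))$ is entire and bounded on strips. For $h\in C_c^\infty(G/N,\chi)_\vartheta$, the functional $(T\,\cdot\,,h)$ is residual by (C) and Lemma \ref{lem:series}(ii). By Proposition \ref{prop:inv} and Theorem \ref{thm:Pl}, the identity
\[
(T\varphi,h)=(\varphi,\cF h)_{\Pl}
\]
holds for $\varphi\in I$. By Proposition \ref{prop:local} it holds for $\varphi\in\PW_\vartheta$. So $|(T\varphi,h)|\le\|\varphi\|_{\Pl}\|h\|$, which is the first assertion.

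If $T\varphi=0$, the identity shows that $(\,\cdot\,,\varphi)_{\Pl}$ vanishes on $I$. Hence it vanishes on $\PW_\vartheta$, and $(\varphi,\varphi)_{\Pl}=0$.
\end{proof}

\section{The Paley--Wiener theorem}\label{s:PW}

\subsection{Statement of main propositions}

We call a seminorm on $\cS$, or a linear map from $\cS$ to a Fr\'echet space, \emph{controlled} if it is continuous for the seminorms $p_n\circ\cF$.

\begin{prop}\label{prop:closed}
Every continuous seminorm on $\cS$ is controlled. That is, $\cF:\cS\to\cO$ is a topological embedding.
\end{prop}

\begin{prop}\label{prop:dense}
If $\varphi\in\PW$ is $K$-finite and $s>0$, then $e^{s\omega}\varphi\in\cF(\cS)$.
\end{prop}

Granting these propositions, we deduce the main results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:closed}, $\cF$ is a topological isomorphism onto a closed subspace of $\PW$. The group $K$ acts continuously on $\PW$, so the $K$-finite elements are dense. For such an element, $e^{s\omega}\varphi\to\varphi$ in $\cO$ as $s\to0$. By Proposition \ref{prop:dense} the image is dense.
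\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Kfin}]
Injectivity follows from Proposition \ref{prop:inv}. For surjectivity, let $(Q,\delta)\in\cD$ and take an irreducible summand of $D_\delta$. By Casselman's subrepresentation theorem and the Casselman--Wallach theorem \cite{RRG}, its smooth vectors embed continuously in a principal series of $M_Q$, induced from $\bar P\cap M_Q$.

Project $\cS_{M_Q}$ to this summand, embed, and evaluate at the identity. The resulting map kills $(\bar\fn\cap\fm_Q)\cS_{M_Q}$, so by Proposition \ref{prop:radon} it factors through the Radon transform. By equivariance under $A\cap M_Q$, it factors through a single value of the transform $\cF_{P\cap M_Q}$.

The embedding has a linear left inverse on any finite set of $K_Q$-types, and Radon transforms can be taken in stages. So for given $\vartheta$ there are finitely many $\lambda_i\in\fa^*_\C$ and linear maps $E_i:V\to\cH_{\delta,\vartheta}$ such that
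\[
\cF_\delta f(\nu)=\sum_iE_i\,(\cF f)_P(\nu+\lambda_i),\qquad f\in\cS_\vartheta .
\]
Given a family as in the corollary, define its remaining components by this formula. Substituting the formula in an Arthur--Campoli relation gives a relation that involves only $\widehat M$. So the extended family lies in $\PW_\vartheta$, and Theorem \ref{thm:main} applies.
\end{proof}

In the rest of this section we prove two estimates needed for Proposition \ref{prop:closed}. Neither assumes $K$-finiteness.

\subsection{Some analysis along proper parabolic subgroups}

We use Kostant's theorem on tensor products \cite{Kos}, in the form of \cite[\S2]{BG}. Let $\fl$ be a reductive Lie algebra and $z\in Z(\fl)$. Let $F$ be a finite dimensional semisimple $\fl$-module with weights $\mu_1,\dots,\mu_d$, and let $E$ be any $\fl$-module. Then
\begin{equation}\label{eq:kostant}
\prod_{i=1}^d\big(z-z(\Lambda+\mu_i)\big)=0\quad\text{on }F\otimes E.
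\end{equation}
Here $z$ acts diagonally. The symmetric functions of the polynomials $z(\Lambda+\mu_i)$ are elements of $Z(\fl)$, and they act on $E$ alone.

\begin{lemma}\label{lem:tensor}
Let $Q\ne G$, and assume Proposition \ref{prop:closed} for $L=M_QA_Q$. Let $\xi(g)=(gv,v')$ be a matrix coefficient of a finite dimensional algebraic representation of the adjoint group, where $v$ is fixed by $N$. Then the map $\cS\to\cS_L$, $f\mapsto r_Q(\xi f)$, is controlled.
\end{lemma}

\begin{proof}
\emph{Step 1. The case $\xi=1$.}
The components of the Fourier transform of $r_Qf$ on $L$ are the restrictions to $K_Q$ of the functions $\cF_\delta f(\nu)$, for the $\delta$ attached to parabolic subgroups contained in $Q$. The Sobolev lemma on $K$ holds for Hilbert space valued functions, with constants independent of the Hilbert space. So the assumption on $L$ shows that $r_Q$ is controlled. By Proposition \ref{prop:radon}, every continuous map that kills $\bar\fn_Q\cS$ is controlled. By Lemma \ref{lem:Ug}, a controlled map remains so after composition with an element of $U(\fg)$.

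\emph{Step 2. A filtration.}
Let $\Xi$ be the finite dimensional space spanned by the translates of $\xi$. Let $\Xi_j\subset\Xi$ be the subspace killed by all products of $j$ elements of $\bar\fn_Q$. Define
\[
\psi_j:\cS\longrightarrow\Xi_j^*\otimes\cS_L,\qquad\psi_j(f)(\xi')=r_Q(\xi'f).
\]
This map is $\fl$-equivariant. For $Y\in\bar\fn_Q$ we have
\begin{equation}\label{eq:psi}
\psi_j(Yf)(\xi')=-\psi_{j-1}(f)(Y\xi').
\end{equation}
In particular $\psi_j$ kills $\bar\fn_Q^j\cS$. We show by induction on $j$ that $\psi_j$ is controlled. This suffices, since $\Xi_0=0$ and $\Xi_j=\Xi$ for large $j$.

Let $\Omega_L\in Z(\fl)$ correspond to $\omega$. On $\cS$ we have $\Omega-\Omega_L\in\bar\fn_QU(\fg)$. So $\psi_j\Omega-\Omega_L\psi_j$ is controlled, by \eqref{eq:psi} and induction. For a polynomial $p(s)=\sum z_ms^m$ with coefficients in $Z(\fl)$ and an equivariant map $\psi$, write $p\cdot\psi=\sum z_m\psi\,\Omega^m$. It follows that
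\begin{equation}\label{eq:ctrl}
p\cdot\psi_j-p(\Omega_L)\psi_j\quad\text{is controlled.}
\end{equation}

\emph{Step 3. A choice of $p$.}
Let $\psi:\cS\to E$ be an $\fl$-equivariant map that kills $\bar\fn_Q^{i+1}\cS$, where $i\ge1$. Put $F_i=(\bar\fn_Q^{\otimes i})^*$. The values $\psi(Y_1\cdots Y_if)$ define an equivariant map
\[
\cS/\bar\fn_Q\cS\longrightarrow F_i\otimes E,
\]
which intertwines $\Omega$ with the diagonal action of $\Omega_L$. Put $p_i(s)=\prod_\mu(s-\omega(\Lambda+\mu))$, where $\mu$ runs over the weights of $F_i$. By \eqref{eq:kostant}, the equivariant map $p_i\cdot\psi$ kills $\bar\fn_Q^i\cS$.

Take $p=p_1\cdots p_{j-1}$. Then $p\cdot\psi_j$ kills $\bar\fn_Q\cS$, so it is controlled. By \eqref{eq:ctrl}, $z\psi_j$ is controlled, where
\[
z=p(\Omega_L)=\pm\prod_\mu\big(2\langle\Lambda,\mu\rangle+|\mu|^2\big).
\]
Each $\mu$ in this product is a nonempty sum of roots in $\fn_Q$, so $\langle\mu,\rho_Q\rangle>0$.

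\emph{Step 4. Division.}
Apply \eqref{eq:kostant} to $z$ and $\Xi_j^*\otimes\cS_L$. It shows that $z'=\prod_{\mu'}z(\Lambda+\mu')$, acting on $\cS_L$ alone, is a multiple of $z$. Here $\mu'$ runs over the weights of $\Xi_j^*$. So $z'\psi_j$ is controlled, and it remains to see that $z':\cS_L\to\cS_L$ is a topological embedding.

On the Fourier side, $z'$ is multiplication by $z'(\Lambda_\delta+\nu)$. The leading coefficient of the polynomial $s\mapsto z'(\Lambda_\delta+\nu+s\rho_Q)$ is a nonzero constant, independent of $\delta$ and $\nu$. The maximum principle therefore gives
\[
\|\varphi_\delta(\nu)\|\le C\max_{|s|=1}\|(z'\varphi)_\delta(\nu+s\rho_Q)\|
\]
for every entire family $\varphi$, with $C$ independent of $\delta$ and $\nu$. Together with the assumption on $L$, this proves the claim.
\end{proof}

\subsection{Some analysis of the discrete spectrum}

Write $G=M_G\times A_G$. For $h\in\cS$, let $\|h\|_{\mathrm{disc}}^2$ be the contribution of $Q=G$ to $\|\cF h\|_{\Pl}^2$. By the Plancherel formula on $A_G$, it is a constant multiple of $\int_{A_G}\sum_\delta\|\pr_\delta h(\,\cdot\,a)\|^2da$.

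\begin{lemma}\label{lem:disc}
There are $\epsilon_0>0$ and $d\ge1$ such that $\|h\|_{\mathrm{disc}}\le C\|h\|_{-\epsilon\rho,d}$ for all $h\in\cS$ and $0\le\epsilon\le\epsilon_0$.
\end{lemma}

\begin{proof}
Integrating over $A_G$, we may assume that $G=M_G$.

\emph{Step 1. An estimate on the line.}
Let $\epsilon>0$ and $s\in\R\setminus[-2\epsilon,0)$. Suppose $w\in L^2(\R)$ and $w'-sw=g$, with $e^{\epsilon t}g\in L^2(\R)$. We claim that
\[
\|e^{\epsilon t}w\|\le\epsilon^{-1}\|e^{\epsilon t}g\|.
\]
Since $|s+\epsilon|\ge\epsilon$, the Fourier transform gives a solution $w_1$ that satisfies this bound. The difference $w-w_1$ is a multiple of $e^{st}$. If $s\ge0$, it is square integrable at $+\infty$. If $s<-2\epsilon$, its product with $e^{\epsilon t}$ is square integrable at $-\infty$. In both cases it is zero.

\emph{Step 2. Uniform decay.}
Let $\alpha\in\Pi$. Let $\varpi\in\fa$ be the corresponding fundamental coweight, and $Q$ the corresponding maximal parabolic subgroup. The polynomial $p(s)=\prod_{w\in W}(s-w\Lambda(\varpi))$ has coefficients in $Z(\fg)$. By the Harish-Chandra homomorphism for $Q$,
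\[
p(\varpi-\rho(\varpi))\in\fn_QU(\fg).
\]
Let $\psi\in D_\delta$ be a smooth vector, and put $u(k,x)=e^{\rho(x)}\psi(ke^x)$. The only simple root in $\fn_Q$ is $\alpha$. So \eqref{eq:whit} gives
\[
\prod_{w\in W}\big(\partial_\varpi+w\Lambda_\delta(\varpi)\big)\,u(k,x)=e^{-\alpha(x)}e^{\rho(x)}\big((\Ad(k)Y)\psi\big)(ke^x),
\]
where $Y\in U(\fg)$ does not depend on $\delta$ or $\psi$.

By (P1), the numbers $w\Lambda_\delta(\varpi)$ lie in a fixed discrete subgroup of $\R$. Choose $0<\epsilon_1<1$ so that this subgroup meets $[-2\epsilon_1,2\epsilon_1]$ only in $0$. All derivatives $\partial_\varpi^ju$ are square integrable. So we can apply Step 1 once for each factor, on almost every line parallel to $\varpi$. This gives
\[
\|\psi\|_{\epsilon_1\alpha,0}\le C\|\psi\|_{(\epsilon_1-1)\alpha,n}\le C'\|\psi\|_{0,n+1},
\]
where $n$ is the order of $Y$, and the second inequality follows from \eqref{eq:decay}.

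For small $\epsilon_0$ and $0\le\epsilon\le\epsilon_0$, the form $\epsilon\rho$ lies in the convex hull of $0$ and the $\epsilon_1\alpha$, $\alpha\in\Pi$. By H\"older's inequality and \eqref{eq:param}, we get
\[
\|\psi\|_{\epsilon\rho,0}\le C\|\Delta^j\psi\|,
\]
with $C$ and $j$ independent of $\delta$.

\emph{Step 3. Duality.}
For $K$-finite $\psi\in D_\delta$ we now have
\[
|(h,\psi)|=|(\Delta^jh,\Delta^{-j}\psi)|\le C\|h\|_{-\epsilon\rho,2j}\,\|\psi\|.
\]
Replacing $h$ by $(1+\Omega)^mh$ gives $\|\pr_\delta h\|\le C_m(1+|\Lambda_\delta|^2)^{-m}\|h\|_{-\epsilon\rho,2j+2m}$. By (P1), we can sum over $\delta$ if $m$ is large.
\end{proof}

\section{Proof of the main propositions}\label{s:proof}

\subsection{Proof of Proposition \ref{prop:closed}}

We use induction on $|\Pi|$, so we may assume the proposition for all proper Levi subgroups. By Theorem \ref{thm:Pl} and Lemma \ref{lem:Ug}, the norms $\|f\|_{0,n}$ are controlled.

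It is enough to control $\|f\|_{2m\rho,0}$ for every integer $m\ge1$. Indeed, Lemma \ref{lem:Ug} then controls the norms $\|f\|_{2m\rho,n}$. By \eqref{eq:decay}, these dominate all norms $\|f\|_{\lambda,n'}$ with $\lambda$ in the span of $\Pi$, because $\rho$ is a positive combination of the simple roots. Finally, for $\zeta\in\fa_G^*$, multiplication by the character $e^{\zeta(H)}$ of $G$ translates $\cF f$ by $\zeta$, so it preserves the class of controlled seminorms. This also settles the case $\Pi=\emptyset$.

Fix $m$. Let $v$ be a unit vector in the line $(\bigwedge^{\dim\fn}\fn)^{\otimes m}$ of the representation $(\bigwedge^{\dim\fn}\fg)^{\otimes m}$. Let $\xi_i(g)$ be the coordinates of $gv$ in an orthonormal basis. Then $\sum|\xi_i|^2=e^{4m\rho(H)}$, so
\[
\|f\|^2_{2m\rho,0}=\sum_i\|\xi_if\|^2=\sum_i\|\cF(\xi_if)\|_{\Pl}^2 .
\]

Consider a proper parabolic subgroup $Q$. By \eqref{eq:forward}, (P1) and (P2), its contribution to $\|\cF(\xi_if)\|_{\Pl}$ is at most
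\[
\sup_{k\in K}q\big(r_Q(k^{-1}\xi_i\cdot k^{-1}f)\big)
\]
for a continuous seminorm $q$ on $\cS_L$. This is controlled, by Lemmas \ref{lem:tensor} and \ref{lem:Ug}.

For $Q=G$ we use Lemma \ref{lem:disc}. All derivatives of $\xi_i$ are $O(e^{2m\rho(H)})$. We obtain a controlled seminorm $p$ such that
\begin{equation}\label{eq:apriori}
\|f\|_{2m\rho,0}\le p(f)+C\|f\|_{(2m-\epsilon)\rho,d},\qquad0\le\epsilon\le\epsilon_0 .
\end{equation}

Choose an integer $n>d$ with $2md/n\le\epsilon_0$, and put
\[
\sigma_j=\|f\|_{2m(1-j/n)\rho,\,j},\qquad0\le j\le n.
\]
We claim that $\sigma_j^2\le C\sigma_{j-1}\sigma_{j+1}$ for $0<j<n$. The square of the weight $w_j$ in $\sigma_j$ is $w_{j-1}w_{j+1}$. For the derivatives of order less than $j$, the claim is therefore the Cauchy--Schwarz inequality. For a derivative $X_iF$ of order $j$, integration by parts gives
\[
\|w_jX_iF\|^2=-\big(F,X_i(w_j^2X_iF)\big)\le C\sigma_{j-1}\sigma_{j+1},
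\]
because $X_iH$ is bounded.

The claim implies $\sigma_d\le C\sigma_0^{1-d/n}\sigma_n^{d/n}$. Take $\epsilon=2md/n$ in \eqref{eq:apriori}. By Young's inequality,
\[
\sigma_0\le p(f)+C\sigma_0^{1-d/n}\sigma_n^{d/n}\le p(f)+\tfrac12\sigma_0+C'\sigma_n .
\]
Here $\sigma_0$ is finite, since $f\in\cS$, and $\sigma_n=\|f\|_{0,n}$ is controlled. Hence $\sigma_0=\|f\|_{2m\rho,0}$ is controlled.\qed

\subsection{Proof of Proposition \ref{prop:dense}}

Choose $\vartheta$ with $\varphi\in\PW_\vartheta$. By Lemma \ref{lem:mult}, $\omega^je^{s\omega}\varphi\in\PW_\vartheta$ for all $j$. Put $u=T(e^{s\omega}\varphi)$, and let $f$ be the corresponding Whittaker function.

\emph{Step 1. Decay where $y$ is large.}
On the finitely many spaces $\Lambda_\delta+i\fa_Q^*$ that occur, $\omega$ is real and bounded above. So Corollary \ref{cor:L2} gives
\[
\|\Omega^jf\|\le\|\omega^je^{s\omega}\varphi\|_{\Pl}\le C^{j+1}j!.
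\]
The same kind of estimate holds for $\Delta^jf$, since $\Delta_K$ is bounded on functions of type $\vartheta$ and commutes with $\Omega$. By \eqref{eq:param}, $f$ is a smooth vector of $L^2(G/N,\chi)$, and we have shown that it is an analytic vector for $\Delta$.

By Nelson's theorem \cite{Nel}, an analytic vector for $\Delta$ in a unitary representation is an analytic vector for $G$. Thus $\|f\|_{0,j}\le C^{j+1}j!$. Iterating \eqref{eq:decay} gives $\|f\|_{-j\alpha,0}\le C^{j+1}j!$ for $\alpha\in\Pi$, with a larger $C$. Hence there is $c>0$ such that
\begin{equation}\label{eq:agmon}
\exp(c\,y)\,u\in L^2(\fa,V).
\end{equation}

\emph{Step 2. The function $f$ lies in $\cS$.}
Fix $r>0$. By \eqref{eq:agmon}, $e^{r|x|}u$ is square integrable on the set where $c\,y(x)\ge r|x|$. On the complement, \eqref{eq:Tbound} gives
\[
|u(x)|\le C_\eta\exp\big(-\eta(x)+C_0r|x|/c\big),\qquad\eta\in\eta_0+\fa_+^* .
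\]
On this complement we also have $\alpha(x)\ge-\log(r|x|/c)$ for all $\alpha\in\Pi$. So $x$ lies within distance $O(\log(2+|x|))$ of the closed positive chamber.

Let $\zeta$ run over a finite subset of $\fa_G^*$ whose convex hull is a neighborhood of $0$ in $\fa_G^*$. Then there is $c'>0$ such that, on the complement,
\[
\max_\zeta\,(\rho+\zeta)(x)\ge c'|x|-O(\log(2+|x|)).
\]
Take $\eta=\eta_0+R(\rho+\zeta)$ with $R$ large. Since $C_0$ does not depend on $\eta$, we see that $e^{r|x|}u$ is square integrable on the complement as well.

Thus $\|f\|_{\lambda,0}<\infty$ for all $\lambda$. The same argument applies to $\omega^j\varphi$, and hence to $\Omega^jf$. So $\|\Delta^jf\|_{\lambda,0}<\infty$ for all $j$ and $\lambda$, and $f\in\cS$.

\emph{Step 3. The transform of $f$.}
By Proposition \ref{prop:inv}, $T$ kills the element $\cF f-e^{s\omega}\varphi$ of $\PW_\vartheta$. By Corollary \ref{cor:L2}, this element is zero.\qed

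\end{document}
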